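\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\inr}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pen}{pen}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{An elementary proof of the sharp oracle inequality for
  high-dimensional matrix prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A real output is to be predicted from an $m \times T$ matrix, given
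  $n$ independent examples. Ga\"iffas and Lecu\'e showed that least
  squares with a nuclear norm penalty satisfies a sharp oracle
  inequality whose residue involves neither $m$ nor $T$. We give a short
  proof of their theorem, with explicit constants and under weaker
  assumptions. It uses no chaining, covering numbers, symmetrization or
  peeling, and neither Talagrand's inequality nor matrix concentration.
  The quadratic term is controlled by Chernoff's bound for a binomial
  variable and a Gaussian shift of random length. The remaining terms
  are controlled by one application of Bernstein's inequality to a mean
  of random vectors. The proof applies to every convex penalty that
  vanishes at zero and dominates a suitable multiple of the Frobenius
  norm.
\end{abstract}

\section{Introduction}

\subsection{The model and basic definitions}

Write $\cM_{m,T}$ for the space of real $m \times T$ matrices, with inner
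product $\inr{A,B} = \tr(A^\top B)$. The data $(X_i,Y_i)_{i=1}^n$ are
independent copies of a pair $(X,Y)$ in $\cM_{m,T} \times \R$ whose law
is unknown. No linear model is assumed. The risk and the empirical risk
of a fixed matrix $A$ are
\begin{equation*}
  R(A) := \E (Y - \inr{X,A})^2, \qquad
  R_n(A) := \frac1n \sum_{i=1}^n (Y_i - \inr{X_i,A})^2 .
\end{equation*}
The \emph{nuclear norm} $\norm{A}_{S_1}$ and the \emph{Frobenius norm}
$\norm{A}_{S_2}$ are the $\ell_1$ and $\ell_2$ norms of the singular
values of $A$, and $\norm{A}_1$ is the $\ell_1$ norm of its entries. Thus
$\norm{A}_{S_2}^2 = \inr{A,A}$ and
\begin{equation}
  \label{eq:norms}
  \norm{A}_{S_2} \leq \min\big(\norm{A}_{S_1}, \norm{A}_1\big).
\end{equation}

\subsection{Motivations}

The main theorem of Ga\"iffas and Lecu\'e \cite[Theorem~1]{GL} concerns a
minimizer $\hat A_n$ of $R_n + \lambda \norm{\cdot}_{S_1}$, where
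$\lambda$ is of order $n^{-1/2}$ up to logarithms of $n$. It states that,
with high probability,
\begin{equation}
  \label{eq:oracle}
  R(\hat A_n) \leq \inf_{A \in \cM_{m,T}}
  \big\{ R(A) + \lambda (1 + \norm{A}_{S_1}) \big\}.
\end{equation}
We have two reasons to return to this inequality.

\emph{First motivation.} The difficulty in~\eqref{eq:oracle} lies in the
quadratic part of $R - R_n$. The contraction principle bounds it by
$\norm{A}_{S_1}^2/\sqrt n$, which a penalty linear in $\norm{A}_{S_1}$
cannot absorb. The proof in \cite{GL} overcomes this with entropy
estimates, generic chaining on $2$-convex bodies, Talagrand's inequality,
peeling and the isomorphic penalization method (cf.~\cite{BMN}). A last
argument removes unwanted terms from the penalty.

Several later results work in settings where this difficulty is removed
or eased. Koltchinskii, Lounici and Tsybakov \cite{KLT} take the law of
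$X$ as known and put the exact quadratic term in the criterion.
Koltchinskii \cite{K} minimizes over uniformly bounded predictors.
Lecu\'e and Mendelson \cite{LM} assume a small-ball condition. The closest
general result is that of Srebro, Sridharan and Tewari
\cite[Theorem~1]{SST} on bounded smooth losses, applied to matrices
in~\cite{FS}. On a fixed ball it gives the right dependence on the
radius, but it rests on local Rademacher complexities, Dudley's integral
and fat-shattering estimates. The quadratic term can also be approached
through Rudelson's inequality \cite{Ru} or matrix concentration
\cite{Tr}, which rest on noncommutative moment or trace inequalities. We
want a proof that needs none of these tools.

The estimate required is Lemma~\ref{lem:quadratic} below. Up to
logarithms its statement is contained in \cite{SST}; our contribution is
its proof. The first step is the PAC-Bayesian argument with Gaussian
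perturbations, due to Langford and Shawe-Taylor \cite{LS} and McAllester
\cite{Mc}. It was applied to quadratic forms, under fourth moment
conditions, by Audibert and Catoni \cite{AC} and Oliveira \cite{Ol}.
Koltchinskii and Mendelson \cite{KM} bound empirical second moments from
below through the frequencies of threshold crossings, and the square-root
scale for binomial deviations goes back to Okamoto \cite{Ok}. What we add
is a perturbation of \emph{random length}. It makes the probability of a
crossing proportional to the square of the linear form, up to an error
$1/n$, so that all scales are treated by one expectation. We do not know
of an earlier use of this device.

\emph{Second motivation.} The coefficient of $\norm{A}_{S_1}$
in~\eqref{eq:oracle} is the same $\lambda$ that defines $\hat A_n$. The
usual triangle inequality gives $2\lambda$, as in \cite{KLT,K}. We start
from the first-order optimality condition used in these two papers, and
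observe that its expansion does not contain the square of the oracle's
prediction. Every error term can then be charged to the penalty of
$\hat A_n$ or to the additive constant. This gives the exact coefficient
in a few lines.

\subsection{The procedures under study}

We consider
\begin{equation}
  \label{eq:procedure}
  \hat A_n \in \argmin_{A \in \cM_{m,T}} \big\{ R_n(A) + \pen(A) \big\}
\end{equation}
for a convex function $\pen : \cM_{m,T} \to [0,\infty)$. The examples
of \cite{GL} have the form
\begin{equation}
  \label{eq:mixture}
  \pen(A) = \lambda_1 \norm{A}_{S_1} + \lambda_2 \norm{A}_{S_2}^2
  + \lambda_3 \norm{A}_1, \qquad \lambda_1,\lambda_2,\lambda_3 \geq 0.
\end{equation}
The complexity estimate of \cite{GL} already replaces the nuclear ball by
the Frobenius ball. Here, convexity and~\eqref{eq:norms} are all that is
used about these penalties.

\section{Results}

For $\alpha \geq 1$, let $\norm{Z}_{\psi_\alpha}$ be the infimum of the
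$c>0$ with $\E \exp(|Z/c|^\alpha) \leq 2$. We assume $n \geq 2$
throughout. This is implicit in \cite{GL}, whose regularization parameter
vanishes at $n=1$. Statements of \cite{GL} are numbered as in the arXiv
version.

\subsection{Assumptions and examples}

\begin{assumption}[Input]
  \label{ass:X}
  For some $b_{X,2} > 0$, $\norm{X}_{S_2} \leq b_{X,2}$ almost surely.
\end{assumption}

In matrix completion, $X$ has one entry equal to $1$ and the others equal
to $0$. In multitask learning with normalized features, $X$ has a single
nonzero column, of unit length. Both cases have $b_{X,2} = 1$, whatever
the sampling distribution.

\begin{assumption}[Output]
  \label{ass:Y}
  For some $b_{Y,\psi_1}, b_{Y,\infty} > 0$, one has
  $\norm{Y - \E(Y|X)}_{\psi_1} \leq b_{Y,\psi_1}$ and
  $|\E(Y|X)| \leq b_{Y,\infty}$ almost surely.
\end{assumption}

Both assumptions follow from those of \cite{GL}. There the noise is
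assumed subgaussian, while the constants in the theorems are written with
$b_{Y,\psi_1}$. Since
$\norm{\cdot}_{\psi_1} \leq \norm{\cdot}_{\psi_2}/\sqrt{\log 2}$, either
norm may be used below after a change of absolute constants. Put
\begin{equation*}
  \sigma := b_{Y,\psi_1} + 2 b_{Y,\infty}, \qquad
  K := b_{X,2}^2 + b_{Y,\psi_1}^2 + b_{Y,\infty}^2 .
\end{equation*}
By the triangle inequality $\norm{Y}_{\psi_1} \leq \sigma$, and we use
nothing else about $Y$.

\subsection{Main results}

The first statement contains \cite[Theorem~1]{GL}, where $c_{X,Y}$ is an
absolute constant times the sum of $K$ and further nonnegative terms.

\begin{theorem}[Nuclear norm penalization]
  \label{thm:S1}
  Suppose that Assumptions~\ref{ass:X} and~\ref{ass:Y} are satisfied.
  Take $x > 0$ and $c_{X,Y} \geq 3000 K$, and set
  \begin{equation*}
    \lambda_{n,x} := c_{X,Y} \frac{(x + \log n) \log n}{\sqrt n}.
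  \end{equation*}
  With probability larger than $1 - 5e^{-x}$, every minimizer $\hat A_n$
  of $R_n + \lambda_{n,x} \norm{\cdot}_{S_1}$ satisfies
  \begin{equation*}
    R(\hat A_n) \leq \inf_{A \in \cM_{m,T}}
    \big\{ R(A) + \lambda_{n,x} (1 + \norm{A}_{S_1}) \big\}.
  \end{equation*}
\end{theorem}

It takes no more work to prove the following.

\begin{theorem}[Convex penalization]
  \label{thm:convex}
  Suppose that Assumptions~\ref{ass:X} and~\ref{ass:Y} are satisfied.
  Take $x \geq 1$ and set
  \begin{equation*}
    \rho := 64 \Big( \sqrt{\frac xn} + \frac xn \Big) \log n .
  \end{equation*}
  Let $\pen$ be convex, with $\pen(0) = 0$ and
  $\pen(A) \geq 10\, b_{X,2}\, \sigma \rho \norm{A}_{S_2}$ for all $A$.
  With probability at least $1 - 4e^{-x}$, every solution
  of~\eqref{eq:procedure} satisfies
  \begin{equation*}
    R(\hat A_n) \leq \inf_{A \in \cM_{m,T}} \big\{ R(A) + \pen(A) \big\}
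    + 2 \sigma^2 \rho .
  \end{equation*}
\end{theorem}

\begin{corollary}[Mixtures of norms]
  \label{cor:mixture}
  Under the same assumptions on $(X,Y)$, take $x \geq 1$ and a
  penalty~\eqref{eq:mixture} with
  \begin{equation}
    \label{eq:lambda0}
    \lambda_1 + \lambda_3 \geq \lambda_0
    := 1600 K (x + \log n) \sqrt{\frac{\log n}{n}} .
  \end{equation}
  Then $R(\hat A_n) \leq \inf_A \{ R(A) + \pen(A) \} + \lambda_0$ with
  probability at least $1 - 4e^{-x}$.
\end{corollary}

No factor $\sqrt{\log(mT)}$ is needed for the $\ell_1$ norm.

Theorems~2--4 of \cite{GL} are variants of the main theorem for mixtures.
They take $\lambda_j = \lambda r_j$, with free weights $r_j$ and an
explicit $\lambda$ depending on them, and have the residue
$\pen(A) + \lambda$. (We put $r_j = 0$ for an absent norm.) Multiplying
all weights by $\tau$ leaves their penalty unchanged and divides $\lambda$
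by $\tau$. For this reason these variants fail for unrestricted weights,
see Remark~\ref{rem:weights}.

Normalize the weights by $r_1 + r_3 \leq 1$, and let $mT \geq 2$ and
$c_{X,Y} \geq 3000K$. Then $\lambda \geq \lambda_1 + \lambda_3$, so
Corollary~\ref{cor:mixture} gives the variants as stated
whenever~\eqref{eq:lambda0} holds. For \cite[Theorem~3]{GL} it always
does. For \cite[Theorems~2 and~4]{GL} it does when
$r_2 \leq r_1 (\log n)/\sqrt n$, which includes the tuning proposed there.
For larger $r_2$, Theorem~\ref{thm:convex} gives these two variants only
with a constant $c_{X,Y}$ that also depends on $x$.

\section{Proof of the main results}

\subsection{Some notation and two classical inequalities}

We prove Theorem~\ref{thm:convex} first. Replace $X$, $Y$ and $A$ by
$X/b_{X,2}$, $Y/\sigma$ and $b_{X,2}A/\sigma$, and divide the criterion
by $\sigma^2$. Writing $|\cdot|$ for every Euclidean norm, including the
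Frobenius norm, we may then assume that
\begin{equation*}
  |X| \leq 1, \qquad \E e^{|Y|} \leq 2, \qquad \pen(A) \geq 10 \rho |A| .
\end{equation*}
Let $P$ be the law of $(X,Y)$ and $P_n$ the empirical measure, and let
$\norm{\cdot}$ and $\norm{\cdot}_n$ be the norms of $L_2(P)$ and
$L_2(P_n)$. Since $1 + y^2 \leq e^{|y|}$, we have $\norm{Y} \leq 1$.

Put $f_A := \inr{X,A}$. Both $R + \pen$ and $R_n + \pen$ are continuous
and coercive, so they attain their minima. Fix a minimizer $A^*$ of the
first, and write $f^* := f_{A^*}$ and $\hat f := f_{\hat A_n}$. From
$\norm{Y - f^*}^2 + 10\rho|A^*| \leq R(0) \leq 1$ we get
\begin{equation}
  \label{eq:oracle-size}
  \norm{f^*} \leq 2, \qquad
  |f^*| \leq \frac{1}{10\rho} \leq \frac{1}{10} \sqrt{\frac nx} .
\end{equation}

We quote two concentration inequalities, each for a single sum of
independent terms.

\emph{Chernoff's inequality.} If $n p_n$ is binomial with parameters $n$
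and $p > 0$, then $\P(p - p_n \geq u) \leq e^{-nu^2/(2p)}$ for all $u>0$.

\emph{Bernstein's inequality for vectors} (\cite[Corollary~1]{PS},
\cite[Theorem~3.3.4]{Yu}). Let $Z, Z_1, \ldots, Z_n$ be i.i.d.\ in a
Euclidean space. Suppose that
$\E|Z - \E Z|^k \leq \frac{k!}{2} \nu h^{k-2}$ for some $\nu, h > 0$ and
all integers $k \geq 2$. Then, with probability at least $1 - 2e^{-x}$,
\begin{equation}
  \label{eq:bernstein}
  \Big| \frac1n \sum_{i=1}^n Z_i - \E Z \Big|
  \leq \sqrt{\frac{2\nu x}{n}} + \frac{2hx}{n} .
\end{equation}

\subsection{On the role of convexity}

The next lemma is deterministic. It reduces the theorem to one quadratic
estimate and one linear estimate. The latter concerns the vector
\begin{equation*}
  Z := (YX,\ f^*X,\ Yf^*) \in \cM_{m,T} \times \cM_{m,T} \times \R .
\end{equation*}

\begin{lemma}
  \label{lem:convexity}
  Suppose that the sample satisfies
  \begin{gather}
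    \label{eq:Q}
    \norm{f_A} \leq \norm{f_A}_n + \rho |A|
    \quad \text{for all } A \in \cM_{m,T}, \\
    \label{eq:L}
    |(P_n - P) Z| \leq \rho .
  \end{gather}
  Then $R(\hat A_n) \leq R(A^*) + \pen(A^*) + 2\rho$.
\end{lemma}

\begin{proof}
  Compare $\hat A_n$ with $\hat A_n + \eta (A - \hat A_n)$
  in~\eqref{eq:procedure}, use the convexity of $\pen$, divide by $\eta$
  and let $\eta \downarrow 0$. This gives, for every $A$,
  \begin{equation}
    \label{eq:first-order}
    2 P_n \big[ (\hat f - Y)(\hat f - f_A) \big]
    \leq \pen(A) - \pen(\hat A_n).
  \end{equation}
  Put $s := \norm{\hat f}_n$ and $t := \rho |\hat A_n|$, so that
  $\pen(\hat A_n) \geq 10t$. By~\eqref{eq:Q} and~\eqref{eq:L},
  \begin{equation*}
    \norm{\hat f} \leq s + t, \qquad
    |(P - P_n) Y \hat f| \leq t, \qquad
    |(P - P_n) f^* \hat f| \leq t .
  \end{equation*}

  Take $A = 0$ in~\eqref{eq:first-order}. As $\norm{Y} \leq 1$,
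  \begin{equation*}
    2s^2 + 10t \leq 2 P_n Y \hat f \leq 2 \norm{\hat f} + 2t
    \leq 2s + 4t .
  \end{equation*}
  So $3t \leq s(1-s)$, which forces $s \leq 1$ and $t \leq 1$. Hence
  \begin{equation*}
    (P - P_n) \hat f^2 \leq (s+t)^2 - s^2 \leq 3t .
  \end{equation*}

  Now use the convexity of the square, and then~\eqref{eq:first-order}
  with $A = A^*$:
  \begin{align*}
    R(\hat A_n) - R(A^*)
    &\leq 2 P \big[ (\hat f - Y)(\hat f - f^*) \big] \\
    &\leq \pen(A^*) - 10t
      + 2 (P - P_n) \big[ \hat f^2 - Y \hat f - f^* \hat f + Y f^* \big] \\
    &\leq \pen(A^*) - 10t + 2 (3t + t + t + \rho) \\
    &= \pen(A^*) + 2\rho . \qedhere
  \end{align*}
\end{proof}

\subsection{Control of the quadratic term}

The idea is that a square is a probability: if $U$ is uniform on $(0,1)$
and $0 \leq a \leq 1$, then $a^2 = \P(a/\sqrt U > 1)$. Up to a constant
factor and a small error, this identity survives the addition of Gaussian
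noise.

\begin{lemma}
  \label{lem:quadratic}
  Property~\eqref{eq:Q} holds with probability at least $1 - 2e^{-x}$.
\end{lemma}

\begin{proof}
  Append the coordinate $\sqrt{1 - |X|^2}$ to $X$ and the coordinate $0$
  to $A$. This changes neither $f_A$ nor $|A|$, so we may assume that $X$
  is a unit vector of $\R^d$, where $d = mT+1$. Let
  $L := \sqrt{2 \log n} \geq 1$. For $w \in \R^d$ define
  \begin{gather*}
    p(w) := P\big( |\inr{X,w}| > L + 1 \big), \qquad
    p_n(w) := P_n\big( |\inr{X,w}| > L + 1 \big), \\
    \Delta(w) := \big( \sqrt{p(w)} - \sqrt{p_n(w)} \big)_+ \in [0,1].
  \end{gather*}
  Let $G$ be standard Gaussian in $\R^d$ and $U$ uniform on $(0,1)$,
  independent of each other and of the sample. We write $\E'$ and $\P'$
  for integration over $(G,U)$ only.

  \emph{Step 1: a Gaussian shift.} Fix $w$ and $u > 0$. If
  $\Delta(w) > u$, then $p(w) > 0$ and
  $p(w) - p_n(w) > u \sqrt{p(w)}$. Chernoff's inequality gives
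  $\P(\Delta(w) > u) \leq e^{-nu^2/2}$, and therefore
  \begin{equation*}
    \E e^{n \Delta(w)^2/4} \leq 1 + \int_1^\infty y^{-2}\,dy = 2 .
  \end{equation*}
  By Fubini's theorem and Markov's inequality,
  $\E' e^{n\Delta(G)^2/4} \leq e^x$ with probability at least
  $1 - 2e^{-x}$. Fix a sample for which this holds. For \emph{every} $w$,
  a translation in the Gaussian integral and Jensen's inequality give
  \begin{equation*}
    e^x \geq \E' \exp\Big( \frac n4 \Delta(G+w)^2 - \inr{G,w}
    - \frac{|w|^2}{2} \Big)
    \geq \exp\Big( \frac n4 \E' \Delta(G+w)^2 - \frac{|w|^2}{2} \Big),
  \end{equation*}
  that is,
  \begin{equation}
    \label{eq:shift}
    \E' \Delta(G+w)^2 \leq \frac{4x + 2|w|^2}{n} .
  \end{equation}

  \emph{Step 2: a random length.} Let $v$ be any unit vector, and put
  \begin{equation*}
    W := G + v/\sqrt U .
  \end{equation*}
  Use $\Delta \leq 1$ when $U \leq 1/n$, and~\eqref{eq:shift} otherwise:
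  \begin{equation}
    \label{eq:DeltaW}
    \E' \Delta(W)^2 \leq \frac1n + \int_{1/n}^1 \frac{4x + 2/u}{n}\,du
    \leq \frac{1 + 4x + 2\log n}{n} .
  \end{equation}
  Let $z$ be a unit vector and $a := |\inr{z,v}| \leq 1$. Then
  $|\inr{z,W}|$ has the law of $|g + a/\sqrt U|$, where $g$ is standard
  normal and independent of $U$. When $|g| \leq L$,
  \begin{equation*}
    |g + a/\sqrt U| > L + 1 \iff U < \frac{a^2}{(L + 1 - g)^2},
  \end{equation*}
  and the last fraction is at most $1$. Moreover
  $\P(|g| > L) \leq e^{-L^2/2} = 1/n$. Thus
  \begin{equation}
    \label{eq:square}
    \kappa \inr{z,v}^2 \leq \P'\big( |\inr{z,W}| > L + 1 \big)
    \leq \kappa \inr{z,v}^2 + \frac1n,
    \qquad \kappa := \E \frac{\ind_{\{|g| \leq L\}}}{(L+1-g)^2} .
  \end{equation}
  Jensen's inequality, conditionally on $|g| \leq L$, shows that
  $\kappa \geq \frac12 (L+1)^{-2} \geq 1/(16 \log n)$.

  \emph{Step 3: the triangle inequality.} Integrating~\eqref{eq:square}
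  in $z$ against $P$ and against $P_n$ gives
  \begin{equation*}
    \kappa \norm{f_v}^2 \leq \E' p(W), \qquad
    \E' p_n(W) \leq \kappa \norm{f_v}_n^2 + 1/n .
  \end{equation*}
  Since $\sqrt p \leq \sqrt{p_n} + \Delta$, the triangle inequality in
  $L_2(\P')$ yields
  \begin{equation*}
    \sqrt\kappa\, \norm{f_v}
    \leq \sqrt\kappa\, \norm{f_v}_n + n^{-1/2}
    + \big( \E' \Delta(W)^2 \big)^{1/2} .
  \end{equation*}
  By~\eqref{eq:DeltaW} and $1 \leq x \leq 2x\log n$,
  \begin{equation*}
    \norm{f_v} - \norm{f_v}_n
    \leq 4 \sqrt{\frac{\log n}{n}} \Big( 1 + \sqrt{1 + 4x + 2\log n} \Big)
    \leq 20 \sqrt{\frac xn}\, \log n \leq \rho .
  \end{equation*}
  The event of Step~1 does not depend on $v$, so~\eqref{eq:Q} follows by
  homogeneity.
\end{proof}

\subsection{Control of the linear terms}

\begin{lemma}
  \label{lem:linear}
  Property~\eqref{eq:L} holds with probability at least $1 - 2e^{-x}$.
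\end{lemma}

\begin{proof}
  Let $F := \sqrt{1 + (f^*)^2}$, so that $|Z| \leq (1 + |Y|) F$.
  By~\eqref{eq:oracle-size},
  \begin{equation*}
    \E F^2 \leq 5, \qquad F^2 \leq n, \qquad
    F \leq M := 1 + \tfrac1{10} \sqrt{n/x} .
  \end{equation*}
  Put $q := \log(2en)$, so that $1 < q \leq 4\log n$. By H\"older's
  inequality,
  \begin{equation*}
    \E \big[ F^2 e^{(1+|Y|)/q} \big]
    \leq \big( \E [F^2 e^{1+|Y|}] \big)^{1/q} (\E F^2)^{1 - 1/q}
    \leq 5 (2en)^{1/q} = 5e .
  \end{equation*}
  As $y^k \leq k!\, q^k e^{y/q}$ for $y \geq 0$, we get for $k \geq 2$
  \begin{equation*}
    \E |Z - \E Z|^k \leq 2^k \E |Z|^k \leq 5e\, k!\, (2q)^k M^{k-2} .
  \end{equation*}
  So~\eqref{eq:bernstein} applies with $\nu = 40 e q^2$ and $h = 2qM$.
  Its right-hand side is at most
  \begin{equation*}
    15 q \sqrt{\frac xn} + 4qM \frac xn
    \leq 16 q \Big( \sqrt{\frac xn} + \frac xn \Big) \leq \rho .
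    \qedhere
  \end{equation*}
\end{proof}

\subsection{End of the proof of Theorems~\ref{thm:S1}
  and~\ref{thm:convex}}

By Lemmas~\ref{lem:quadratic} and~\ref{lem:linear}, the hypotheses of
Lemma~\ref{lem:convexity} hold with probability at least $1 - 4e^{-x}$.
Undoing the normalization proves Theorem~\ref{thm:convex}.

\subsubsection{The case of a mixture of norms}

We have
\begin{equation*}
  \max(10\, b_{X,2}\, \sigma,\ 2\sigma^2)
  \leq 5 (b_{X,2}^2 + \sigma^2) \leq 25K .
\end{equation*}
Also $\rho \leq 64 (x + \log n) \sqrt{(\log n)/n}$, because
$\sqrt{x \log n} \leq x/4 + \log n$ and $\sqrt{(\log n)/n} \leq 3/4$.
Hence $10\, b_{X,2}\, \sigma\rho$ and $2\sigma^2\rho$ are both at most
$\lambda_0$. By~\eqref{eq:norms}, the penalty~\eqref{eq:mixture} is at
least $(\lambda_1 + \lambda_3) \norm{A}_{S_2}$. So
Corollary~\ref{cor:mixture} follows from Theorem~\ref{thm:convex}.

\subsubsection{The nuclear norm case}

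If $x < 1$, then $1 - 5e^{-x} < 0$ and there is nothing to prove.
Otherwise apply Corollary~\ref{cor:mixture} with
$\lambda_1 = \lambda_{n,x}$ and $\lambda_2 = \lambda_3 = 0$. We have
$\lambda_{n,x} \geq \lambda_0$ because $3000 \sqrt{\log 2} \geq 1600$.
This proves Theorem~\ref{thm:S1}. \qed

\begin{remark}[The weights of a mixture must be normalized]
  \label{rem:weights}
  This example is not used above. Let $m = 2$ and $T = 1$, let $X$ be
  uniform on the canonical basis $\{e_1,e_2\}$, and let
  $Y = (\theta + \varepsilon) \inr{X,e_1}$ with $\varepsilon$ standard
  normal and independent of $X$. For $|\theta| \leq 1$, the assumptions
  of \cite{GL} hold with absolute constants. In any of
  \cite[Theorems~2--4]{GL}, take $x = 3$ and unit weights. Then
  $\alpha := \lambda_1 + \lambda_3$ satisfies $\alpha \to 0$ and
  $\alpha\sqrt n \to \infty$. Choose $\theta = \alpha + 1/n$. For $a>0$,
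  \begin{equation*}
    R(ae_1) + \pen(ae_1) = R(0) - a/n + (1/2 + \lambda_2) a^2,
  \end{equation*}
  so $\delta := R(0) - \min(R + \pen) > 0$. On the other hand,
  $R_n(A) \geq R_n(0) - 2 |P_n Y|\, |A|$, so $\hat A_n = 0$ whenever
  $2|P_n Y| < \alpha$. Since $\sqrt n\, (2 P_n Y - \theta)$ converges in
  law to $N(0,2)$, the probability of this event tends to
  $1/2 > 5e^{-3}$. Fix a large $n$, and multiply the weights by a factor
  so large that the additive term $\lambda$ falls below $\delta$. The
  penalty is unchanged, and the stated inequality now fails with
  probability larger than $5e^{-x}$. The main theorem of \cite{GL} has no
  weights and is not affected.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} J.-Y. Audibert and O. Catoni. Robust linear least squares
  regression. \emph{Ann. Statist.}, 39:2766--2794, 2011.

\bibitem{BMN} P. L. Bartlett, S. Mendelson and J. Neeman.
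  $\ell_1$-regularized linear regression: persistence and oracle
  inequalities. \emph{Probab. Theory Related Fields}, 154:193--224, 2012.

\bibitem{FS} R. Foygel and N. Srebro. Concentration-based guarantees for
  low-rank matrix reconstruction. arXiv:1102.3923, 2011.

\bibitem{GL} S. Ga\"iffas and G. Lecu\'e. Sharp oracle inequalities for
  the prediction of a high-dimensional matrix. arXiv:1008.4886, 2010.

\bibitem{K} V. Koltchinskii. Sharp oracle inequalities in low rank
  estimation. arXiv:1210.1144, 2012.

\bibitem{KLT} V. Koltchinskii, K. Lounici and A. B. Tsybakov.
  Nuclear-norm penalization and optimal rates for noisy low-rank matrix
  completion. \emph{Ann. Statist.}, 39:2302--2329, 2011.

\bibitem{KM} V. Koltchinskii and S. Mendelson. Bounding the smallest
  singular value of a random matrix without concentration.
  \emph{Int. Math. Res. Not.}, 2015(23):12991--13008, 2015.

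\bibitem{LS} J. Langford and J. Shawe-Taylor. PAC-Bayes \& margins. In
  \emph{Advances in Neural Information Processing Systems 15}, 2002.

\bibitem{LM} G. Lecu\'e and S. Mendelson. Regularization and the
  small-ball method II: complexity dependent error rates.
  arXiv:1608.07681, 2016.

\bibitem{Mc} D. McAllester. Simplified PAC-Bayesian margin bounds. In
  \emph{Learning Theory and Kernel Machines (COLT)}, 2003.

\bibitem{Ok} M. Okamoto. Some inequalities relating to the partial sum of
  binomial probabilities. \emph{Ann. Inst. Statist. Math.}, 10:29--35,
  1958.

\bibitem{Ol} R. I. Oliveira. The lower tail of random quadratic forms,
  with applications to ordinary least squares and restricted eigenvalue
  properties. arXiv:1312.2903, 2013.

\bibitem{PS} I. F. Pinelis and A. I. Sakhanenko. Remarks on inequalities
  for large deviation probabilities. \emph{Theory Probab. Appl.},
  30:143--148, 1986.

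\bibitem{Ru} M. Rudelson. Random vectors in the isotropic position.
  \emph{J. Funct. Anal.}, 164:60--72, 1999.

\bibitem{SST} N. Srebro, K. Sridharan and A. Tewari. Optimistic rates for
  learning with a smooth loss. arXiv:1009.3896, 2010.

\bibitem{Tr} J. A. Tropp. An introduction to matrix concentration
  inequalities. arXiv:1501.01571, 2015.

\bibitem{Yu} V. Yurinsky. \emph{Sums and Gaussian Vectors}. Lecture Notes
  in Mathematics 1617. Springer, 1995.

\end{thebibliography}

\end{document}
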